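\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Proc}{\mathbb{P}}
\newcommand{\Buf}{\mathbb{B}}
\newcommand{\Chan}{\mathbb{C}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\msc}{\mathit{msc}}
\newcommand{\CG}{\mathsf{CG}}

\begin{document}

\title{Where the buffer bound for $k$-synchronizability can be guessed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Where the buffer bound can be guessed}
\institute{}
\maketitle

\begin{abstract}
The synchronizability degree of a communicating system is the least $k$ such that each of its behaviours splits into rounds of at most $k$ messages. Di Giusto, Laversa and Lozes proved that finiteness of the degree is decidable for mailbox systems, and left the peer-to-peer case open. We determine exactly the networks of single-reader FIFO buffers over which this problem is decidable. In the peer-to-peer case it is coNP-complete for three processes and undecidable for four. For mailbox systems with $n$ processes and $|\Sys|$ global control states, we also lower the bound on a finite degree from $2^{8n^2}|\Sys|^2$ to $(n+2)|\Sys|^2$, and we show that the exponent $2$ is optimal.
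\keywords{communicating automata \and MSC \and synchronizability \and peer-to-peer \and decidability}
\end{abstract}

\section{Introduction}

Finite automata that communicate through unbounded FIFO buffers can simulate Turing machines~\cite{BZ83}. One way to verify them nonetheless is to restrict attention to systems whose behaviours can be rescheduled so as to use little memory. Existentially bounded systems~\cite{GKM07} follow this idea, and so do the $k$-synchronizable systems of Bouajjani et al.~\cite{BEJQ18}. In the latter, every behaviour is a succession of rounds, called exchanges, in which at most $k$ messages are sent and some of them are then received. When $k$ is given, $k$-synchronizability is decidable, both for mailbox communication, where each process has one buffer, and for peer-to-peer communication, where each ordered pair of processes has one~\cite{BEJQ18,DLL20}.

In general no value of $k$ is given, and one would like to find the least suitable one, called the synchronizability degree. Di Giusto, Laversa and Lozes~\cite{DLL21} showed that the degree of a mailbox system $\Sys$ is computable: if finite, it is below $2^{8n^2}|\Sys|^2$, where $n$ is the number of processes and $|\Sys|$ the number of global control states. Their proof encodes exchanges as the words of a regular language. This encoding fails for peer-to-peer systems, and they asked whether their result extends to that case.

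Later work studied exchanges of unrestricted size. Bollig et al.~\cite{BDFLLS21} proved that the corresponding notion of synchronizability is decidable for mailbox systems and undecidable for peer-to-peer ones. Di Giusto, Ferr\'e, Lozes and Nisse~\cite{DFLN23} showed that, with such exchanges, three peer-to-peer processes already have an undecidable reachability problem. Delpy, Muscholl and Sutre~\cite{DMS26} obtained PSPACE-completeness results for mailbox systems, using a variant of the definition in which the succession of rounds must itself be an execution. To our knowledge the question of~\cite{DLL21} has remained open, and the best known bound on the mailbox degree has kept a factor exponential in $n$ in front of the power of $|\Sys|$.

In this paper we answer the question for every network of FIFO buffers in which each buffer has one reader and any number of writers. Consider a cycle of distinct processes that are alternately senders and receivers, each sender having a channel to its two neighbours. Call the cycle \emph{split} if, for some receiver, the two incoming channels use different buffers. We prove that \emph{finiteness of the degree is decidable over a network if and only if the network has no split cycle} (Theorem~\ref{thm:main}). Mailbox networks have none, so the main theorem of~\cite{DLL21} is a special case. The peer-to-peer network on three processes has none either. The problem is therefore decidable there, although exchanges can encode arbitrary computations~\cite{DFLN23}. More precisely, it is coNP-complete for three processes and undecidable for four or more (Theorem~\ref{thm:p2p}).

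Our method is to pump exchanges directly, without first recognizing them by an automaton. It also sharpens the mailbox bound: the factor $2^{8n^2}$ becomes $n+2$, and even $2$ if every process has at least two states (Theorem~\ref{thm:mailbox}). The bound $2|\Sys|^2$ is optimal up to a constant factor (Proposition~\ref{prop:lower}).

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:pump} proves the pumping lemma, which is applied to mailbox networks in Section~\ref{sec:mailbox} and to all networks without a split cycle in Section~\ref{sec:tame}. Section~\ref{sec:split} deals with the remaining networks. Section~\ref{sec:comp} derives the classification, and Section~\ref{sec:conc} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

We use the many-to-one networks of~\cite{DMS26}, extended so that there may be any number of channels from one process to another.

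\begin{definition}[Network]
A network $\Net=(\Proc,\Buf,\own,\Chan)$ consists of finite non-empty sets $\Proc$ of processes and $\Buf$ of buffers, a map $\own:\Buf\to\Proc$, and a set $\Chan\subseteq\Proc\times\Buf$ of channels. The channel $(p,b)$ goes from $p$ to $\own(b)$ and uses the buffer $b$.
\end{definition}

Throughout, $n=|\Proc|$, $\beta=|\Buf|$, $\gamma=|\Chan|$ and $d=n+\beta$. In a \emph{mailbox} network every process owns at most one buffer. In a \emph{peer-to-peer} network distinct channels use distinct buffers, and there is at most one channel from $p$ to $q$. It is \emph{complete} if there is one whenever $p\neq q$.

Let $c$ be a channel from $p$ to $q$, and let $a$ belong to a finite set of payloads. The send $!(c,a)$ is an action of $p$, and the receive $?(c,a)$ is an action of $q$. A \emph{system} $\Sys$ over $\Net$ gives each process $p$ a finite automaton over its actions, with state set $L_p$, an initial state, and no acceptance condition. We put $|\Sys|=\prod_p|L_p|$. A receive that does not name its sender can be expressed by parallel transitions, without adding states.

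An \emph{execution} of $\Sys$ is a word $e$ of actions such that:
\begin{description}
\item[(E1)] the projection of $e$ on each process labels a path from its initial state;
\item[(E2)] in every prefix of $e$ and for every buffer $b$, the sequence of pairs $(c,a)$ received from $b$ is a prefix of the sequence of pairs sent to $b$.
\end{description}
The positions of $e$ are its \emph{events}. The $j$th receive from $b$ \emph{matches} the $j$th send to $b$. A \emph{message} is a send together with its matching receive, if there is one, and it is called matched or unmatched accordingly. We say that a process \emph{receives} a message only if the message is matched. Two consequences of (E2) will be used repeatedly.
\begin{description}
\item[(F1)] The matched messages of a buffer are sent in the order in which they are received, and before all its unmatched messages.
\item[(F2)] Erasing all the events of a set of messages preserves (E2) and the matching of the other events.
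\end{description}
Conversely, if we reorder the events of $e$ so that (F1) still holds, every send still precedes its receive, and the order on each process is unchanged, we obtain an execution with the same matching.

The \emph{message sequence chart} (MSC) $\msc(e)$ retains from $e$ the labelled events, the matching, and the order of the events on each process. We write $\mu=\mu_1\cdots\mu_N$ if the messages of $\mu$ are partitioned into $\mu_1,\dots,\mu_N$ so that, on every process, the events of $\mu_i$ precede those of $\mu_j$ whenever $i<j$. The size $|\mu|$ of an MSC is its number of messages.

\begin{definition}[Exchange, degree~\cite{BEJQ18,DLL21}]
An exchange is an MSC in which no process sends after having received. An MSC is $k$-synchronous if it is a product of exchanges of size at most $k$, and $\Sys$ is $k$-synchronizable if the MSCs of all its executions are $k$-synchronous. The degree $\sd(\Sys)$ is the least such $k\geq1$, or $\infty$ if there is none.
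\end{definition}

\begin{definition}[Conflict graph~\cite{BEJQ18}]
The vertices of the conflict graph $\CG(\mu)$ are the messages of $\mu$. It has an edge $v\to v'$ whenever an event of $v$ precedes an event of $v'$ on some process. The edge has type SS, SR, RS or RR, according to whether these two events, in this order, are sends or receives.
\end{definition}

A \emph{component} of $\mu$ is a strongly connected component of $\CG(\mu)$. An exchange is \emph{prime} if it has exactly one component. An exchange $\nu$ is \emph{reachable} if $\msc(e)=\mu\cdot\nu$ for some execution $e$ and some $\mu$. The receives of $\nu$ can then be postponed to the end of $e$, and we call the resulting execution a \emph{witness} of $\nu$. The next lemma is known for mailbox systems~\cite{BEJQ18,DLL20,DLL21}, and its proof does not depend on the network.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The MSC of an execution is $k$-synchronous iff each of its components has at most $k$ messages and contains no RS edge.
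\item Every such component without an RS edge is a prime reachable exchange. In particular, so is every component of a reachable exchange.
\end{enumerate}
\end{lemma}

\begin{proof}
An MSC is an exchange iff it has no RS edge, and it is the product of its components in any topological order. Conversely, no edge of a product leads to an earlier factor, so each component lies within one factor. This gives~(1). If $\msc(e)=\mu\cdot\nu\cdot\mu'$, then erasing $\mu'$ from $e$ leaves an execution by (F2). This gives~(2). \qed
\end{proof}

Hence, to bound a finite degree, it suffices to bound the size of the prime reachable exchanges.

\section{Pumping prime reachable exchanges}\label{sec:pump}

The goal of this section is to bound the size of a prime reachable exchange in terms of the number of its messages that cannot be listed in an order on which all senders and receivers agree.

\begin{definition}[Aligned set]
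A set $Y$ of messages of an exchange is aligned if the SS and RR edges between messages of $Y$ form no cycle. An alignment of $Y$ is a linear order $\prec$ on $Y$ that contains these edges.
\end{definition}

Fix a prime reachable exchange $\nu$, an aligned set $Y$, and an alignment $\prec$. Let $X$ be the set of the other messages of $\nu$. Fix also a witness $e=e'\rho$, where $\msc(e)=\mu\cdot\nu$ and $\rho$ consists of the receives of $\nu$.

When buffers are shared, it may be impossible to schedule all of $\mu$ before $\nu$, so we work in parts of $e'$ where this can be done. Mark in $e'$ the sends of $X$, and mark for each buffer its first unmatched send, if any, whether it belongs to $\mu$ or to $\nu$. Cutting $e'$ just before every marked event yields \emph{windows} numbered $0,\dots,t$, where $t\leq|X|+\beta$ and window $0$ may be empty. By (F1):
\begin{description}
\item[(W)] Within a window, the sends to a given buffer are all matched or all unmatched.
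\end{description}

\begin{definition}[Uniform interval]
An interval $I$ of $(Y,\prec)$ is uniform if:
\begin{description}
\item[(U1)] messages of $I$ with the same sender are sent in the same window;
\item[(U2)] matched messages of $I$ that use the same buffer are sent in the same window;
\item[(U3)] no process receives a message of $X$ between receiving two messages of $I$.
\end{description}
\end{definition}

As in the automata of control states of~\cite{DLL21}, the next proof follows two states for each process, one along its sends and one along its receives.

\begin{lemma}\label{lem:pump}
Assume $\sd(\Sys)<\infty$. Let $I$ be a uniform interval, and let $Q$ be the set of processes that receive a message of $I$. Then $|I|\leq|\Sys|\cdot\prod_{q\in Q}|L_q|$.
\end{lemma}

\begin{proof}
\emph{Reordering the witness.} Group the events of $\rho$ by process. Rearrange each window as follows: first the send of $X$ that opens it, if any; then its events of $\mu$, in their original order; then its sends of $Y$, in the order $\prec$.

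The order on each process is unchanged, because $\mu$ precedes $\nu$ there and $\prec$ contains the SS edges. The order of the matched sends to a buffer is unchanged too. Indeed, it is the order in which the owner receives them, the owner receives the messages of $\mu$ before those of $\nu$, and $\prec$ contains the RR edges. By (W), the matched sends to a buffer still precede the unmatched ones. Finally, every receive still follows its send. So we have a witness with the same MSC, which we again call $e$, and we keep its division into windows.

\smallskip\noindent
\emph{Finding loops.} For each process, fix a path as in (E1). The sends of $I$ by a process $p$ are consecutive events of $p$. Indeed, they lie in one window by (U1), so no send of $X$ separates them, and a send of $Y$ that lies between two of them belongs to the interval $I$. Likewise, by (U3), the receives of $I$ by a process $q$ are consecutive events of $q$.

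For $v\in I$, cut each of these blocks of events after its part that belongs to $\{w\in I\mid w\prec v\}$, and record the state of the process at the cut. The resulting tuple takes at most $|\Sys|\prod_{q\in Q}|L_q|$ values. If $|I|$ is larger, then two messages $u\prec v$ of $I$ have the same tuple. Let
\[ J=\{w\in I\mid u\preceq w\prec v\}. \]
On every process the sends of $J$ label a loop, possibly empty, and so do the receives of $J$. Note that $u\in J$ and $v\notin J$.

\smallskip\noindent
\emph{Iterating the loops.} The sends of $J$ in a given window form a factor of $e$, and so do the receives of $J$ by a given process. For $h\geq1$, let $e_h$ be obtained by replacing each of these factors with its $h$th power. By (U1), every process sends in at most one of the factors. Its projection is thus obtained by iterating at most two loops, and (E1) holds.

To check (E2), consider a buffer $b$. By (W), copies of unmatched sends to $b$ are inserted only after all the matched sends to $b$ and their copies. If $J$ has no matched message using $b$, nothing else changes for $b$. Otherwise, by (U2) and (W), these messages are exactly the sends to $b$ of one of the iterated factors. The sequence of pairs received from $b$ in $e$ is then $xyz$, where $y$ corresponds to $J$. In $e_h$, the sequence received from $b$ is $xy^hz$, and the sequence sent to $b$ begins with $xy^hz$. The receives of $\mu$ from $b$ concern only $x$ and still follow their sends. All the other receives from $b$ come after every send. Hence $e_h$ is an execution, in which the $i$th copy of a receive of $J$ matches the $i$th copy of its send.

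\smallskip\noindent
\emph{Connectivity.} For each $i\leq h$, the messages of $\nu$ outside $J$ and the $i$th copy of $J$ together induce a copy of $\CG(\nu)$ in $\CG(\msc(e_h))$. These $h$ subgraphs are strongly connected, and they all contain $v$. So the component of $v$ has more than $h$ messages. As $h$ is arbitrary, Lemma~\ref{lem:basic} gives $\sd(\Sys)=\infty$, a contradiction. \qed
\end{proof}

It remains to cover an aligned set by few uniform intervals.

\begin{lemma}\label{lem:aligned}
Assume $\sd(\Sys)<\infty$. If all but at most $x$ messages of a reachable exchange form an aligned set, then each of its components has size at most $d^2(x+1)|\Sys|^2$.
\end{lemma}

\begin{proof}
A component $\nu$ is a prime reachable exchange, and subsets of aligned sets are aligned. We may therefore use the notation above, with $|X|\leq x$. Consider the following sequences, each listed in the order $\prec$:
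\begin{itemize}
\item for each process, the window numbers of the messages of $Y$ that it sends;
\item for each buffer, the window numbers of its matched messages in $Y$;
\item for each process $q$, the sequence that gives, for every message of $Y$ received by $q$, the number of messages of $X$ that $q$ has received earlier.
\end{itemize}
They are non-decreasing, because $\prec$ contains the SS and RR edges and (F1) holds. Together they increase at most $dt+x\leq d(x+\beta)+x$ times. Cut $(Y,\prec)$ just before every message at which one of them increases. The resulting intervals are uniform, so each has at most $|\Sys|^2$ messages by Lemma~\ref{lem:pump}. Thus
\[
|\nu|\leq x+\bigl(1+d(x+\beta)+x\bigr)|\Sys|^2\leq\bigl((d+2)x+d\beta+1\bigr)|\Sys|^2 .
\]
Since $d\geq2$ and $\beta<d$, both $d+2$ and $d\beta+1$ are at most $d^2$. \qed
\end{proof}

\section{Mailbox exchanges}\label{sec:mailbox}

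Over a mailbox network, the set of all messages of a reachable exchange is aligned, and Lemma~\ref{lem:pump} applies directly to each window.

\begin{theorem}\label{thm:mailbox}
Let $\Sys$ be a system over a mailbox network, and let $z\leq n$ be the number of its processes that have only one state. If $\sd(\Sys)<\infty$, then $\sd(\Sys)<(z+2)|\Sys|^2$.
\end{theorem}

\begin{proof}
Let $\nu$ be a prime reachable exchange, and let $\prec$ be the order in which its messages are sent in a witness. Messages with the same receiver use the same buffer, so by (F1) this order is an alignment, with $X=\emptyset$. The messages of $\nu$ sent in window $j$ form a uniform interval $I_j$.

The first $j$ marked events are unmatched sends to $j$ distinct buffers. These buffers have $j$ distinct owners, and by (F1) none of them receives a message of $I_j$. At least $j-z$ of these owners have two states or more. Lemma~\ref{lem:pump} gives
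\[
|\nu|=\sum_{j=0}^t|I_j|\leq|\Sys|^2\sum_{j=0}^t2^{-\max(0,j-z)}<(z+2)|\Sys|^2 ,
\]
and Lemma~\ref{lem:basic} concludes. \qed
\end{proof}

The quadratic growth cannot be avoided, even with four processes.

\begin{proposition}\label{prop:lower}
For every $\ell\geq2$ there is a mailbox system $\Sys$ with four processes, each having at least two states, such that $|\Sys|=16\ell$ and $\sd(\Sys)=\ell(\ell+2)$.
\end{proposition}

\begin{proof}
The processes $p,q,r,s$ behave as follows.
\begin{itemize}
\item $p$ sends $\mathtt a$ to $r$ exactly $\ell$ times. It then repeats: receive $\ell-1$ times $\mathtt b$, then $\mathtt c$.
\item $q$ repeats: send $\mathtt b$ to $p$. We write this loop with two states.
\item $s$ repeats: send $\mathtt c$ to $p$, then $\mathtt d$ to $r$.
\item $r$ repeats: receive $\mathtt d$, then $\mathtt a$.
\end{itemize}
Process $p$ has $2\ell$ states and the others have two. Every MSC is an exchange. Give rank $j$ to the $j$th $\mathtt a$, the $j$th $\mathtt c$, the $j$th $\mathtt d$, and the $j$th group of $\ell-1$ messages $\mathtt b$. There are at most $\ell(\ell+2)$ messages of rank at most $\ell$.

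The SS and RR edges follow the order of sending, so every cycle has an SR edge. This edge comes from $p$ and leaves a message $\mathtt a$, whose rank is at most $\ell$. Edges that leave the other messages never decrease the rank. Hence a message of rank greater than $\ell$ reaches no $\mathtt a$ and lies on no cycle, and $\sd(\Sys)\leq\ell(\ell+2)$.

Conversely, there is an execution that sends $(\mathtt b^{\ell-1}\mathtt{cda})^\ell$ in this order and then receives all these messages. In its conflict graph, each message has an edge to the next one sent, and the last has an edge to the first. So they form a single component. \qed
\end{proof}

\section{Exchanges over tame networks}\label{sec:tame}

We now turn to networks whose exchanges need not be aligned.

\begin{definition}[Split cycle, tame network]\label{def:tame}
An alternating cycle is a sequence of channels $c_1,\dots,c_{2m}$, with $m\geq1$, for which there are $2m$ pairwise distinct processes $s_1,r_1,\dots,s_m,r_m$ such that $c_{2i-1}$ goes from $s_i$ to $r_i$ and $c_{2i}$ goes from $s_{i+1}$ to $r_i$, where $s_{m+1}=s_1$. It is a split cycle if $c_{2i-1}$ and $c_{2i}$ use different buffers for at least one $i$. A network is tame if it has no split cycle.
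\end{definition}

\begin{example}\label{ex:tame}
Mailbox networks are tame. In a peer-to-peer network, the split cycles are the alternating cycles with $m\geq2$. The smallest one is
\[ s_1\longrightarrow r_1\longleftarrow s_2\longrightarrow r_2\longleftarrow s_1 . \]
So every peer-to-peer network with at most three processes is tame, and the complete ones with four processes or more are not.
\end{example}

We proceed in two steps. First we identify a set of messages whose removal leaves an aligned set. Then we bound its size by adding the receives of the exchange one at a time.

\subsection{Turning messages}

\begin{definition}[Turning message]
For an exchange $\nu$ and a process $p$, let $U_p(\nu)$ be the set of messages that can be reached in $\CG(\nu)$, by a possibly empty path, from a message received by $p$. A message sent by $p$ is turning if it belongs to $U_p(\nu)$. We write $T(\nu)$ for the set of all turning messages.
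\end{definition}

\begin{lemma}\label{lem:few-components}
The set $T(\nu)$ meets at most $n$ components of $\nu$.
\end{lemma}

\begin{proof}
Let $v$ be a turning message sent by $p$, and let $f$ be the first message received by $p$ in $\nu$. Then $f$ reaches every message received by $p$, and hence reaches $v$. Since $\nu$ is an exchange, there is also an SR edge from $v$ to $f$. So all the turning messages sent by $p$ lie in the component of $f$. \qed
\end{proof}

The next lemma is the only place where tameness is needed.

\begin{lemma}\label{lem:turning}
Over a tame network, the non-turning messages of a reachable exchange form an aligned set.
\end{lemma}

\begin{proof}
Otherwise, take a shortest cycle of SS and RR edges among the non-turning messages. No process $p$ both sends a message of the cycle and receives one, since the former would then belong to $U_p(\nu)$.

Each edge of the cycle comes from a linear order on messages: the order in which some process sends, or the order in which some process receives. No such order $<$ provides two edges $u\to u'$ and $v\to v'$ of the cycle. Indeed, $u<u'$ and $v<v'$ imply $u<v'$ or $v<u'$, and either edge would shorten the cycle.

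A message has one sender and at most one receiver, so SS and RR edges alternate along the cycle. Write it as $v_1\to\dots\to v_{2m}\to v_{2m+1}=v_1$, where $v_{2i-1}\to v_{2i}$ is an RR edge on a process $r_i$, and $v_{2i}\to v_{2i+1}$ is an SS edge on a process $s_{i+1}$. By the above, these $2m$ processes are pairwise distinct. Hence the channels of $v_1,\dots,v_{2m}$ form an alternating cycle.

By tameness, $v_{2i-1}$ and $v_{2i}$ use the same buffer for every $i$. By (F1), $v_{2i-1}$ is then sent before $v_{2i}$ in a witness. Also $v_{2i}$ is sent before $v_{2i+1}$. Thus $v_1$ is sent before itself, which is absurd. \qed
\end{proof}

\subsection{Growth of the set of turning messages}

Lemmas~\ref{lem:aligned} and~\ref{lem:turning} bound the components in terms of $|T(\nu)|$, and Lemma~\ref{lem:few-components} bounds $|T(\nu)|$ in terms of the components. To break the circularity, we show that the set of turning messages changes only a few times while the exchange is executed.

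Let $\nu$ be a reachable exchange. Let $v_1,\dots,v_N$ be its matched messages, in the order in which they are received in a witness. For $0\leq i\leq N$, let $\nu_i$ be obtained from $\nu$ by removing the receives of $v_{i+1},\dots,v_N$. It is a reachable exchange, witnessed by a prefix of the witness of $\nu$. Identifying each message with its send, we regard all the graphs $\CG(\nu_i)$ as having the same vertices. The receive of $v_i$ is the last event of its process in $\nu_i$. Therefore:
\begin{description}
\item[(G)] $\CG(\nu_i)$ is obtained from $\CG(\nu_{i-1})$ by adding edges that all end in $v_i$.
\end{description}

\begin{lemma}\label{lem:changes}
There are at most $n\gamma$ indices $i$ such that $T(\nu_i)\neq T(\nu_{i-1})$.
\end{lemma}

\begin{proof}
Fix a process $p$ and put $U_i=U_p(\nu_i)$, so that $U_{i-1}\subseteq U_i$. It suffices to show that the inclusion is strict at most $\gamma$ times. By (G), a path showing that a message belongs to $U_i\setminus U_{i-1}$ must visit $v_i$, and after its last visit it uses only edges of $\CG(\nu_{i-1})$. Hence $U_i\neq U_{i-1}$ implies $v_i\in U_i\setminus U_{i-1}$.

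Suppose that this happens at $i$, and let $j>i$ be such that $v_j$ has the same channel as $v_i$. By (F1), their common sender sends $v_i$ before $v_j$. The SS edge $v_i\to v_j$ is already present in $\CG(\nu_i)$, so $v_j\in U_i\subseteq U_{j-1}$, and therefore $U_j=U_{j-1}$. Each channel thus accounts for at most one strict inclusion. \qed
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\Sys$ be a system over a tame network. If $\sd(\Sys)<\infty$, then
\[ \sd(\Sys)\leq\bigl(d^3|\Sys|^2\bigr)^{n\gamma+1}. \]
\end{theorem}

\begin{proof}
Let $\nu$ be a prime reachable exchange. Put $A=d^3|\Sys|^2$ and $x_i=|T(\nu_i)|$. We have $x_0=0$, since nothing is received in $\nu_0$.

By Lemma~\ref{lem:turning} and (G), the messages outside $T(\nu_{i-1})\cup\{v_i\}$ form an aligned set of $\nu_i$. By Lemma~\ref{lem:aligned}, every component of $\nu_i$ has size at most $d^2(x_{i-1}+2)|\Sys|^2$. Lemma~\ref{lem:few-components} and $n+1\leq d$ now give
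\[
x_i+2\leq nd^2(x_{i-1}+2)|\Sys|^2+2\leq A\,(x_{i-1}+2).
\]
By Lemma~\ref{lem:changes}, $x_i=x_{i-1}$ for all but $n\gamma$ indices at most, so $x_N+2\leq2A^{n\gamma}$. Applying Lemmas~\ref{lem:turning} and~\ref{lem:aligned} to $\nu=\nu_N$, we get $|\nu|\leq2d^2|\Sys|^2A^{n\gamma}\leq A^{n\gamma+1}$. Lemma~\ref{lem:basic} concludes. \qed
\end{proof}

\section{Exchanges along a split cycle}\label{sec:split}

In this section we show that any split cycle suffices to encode the halting problem. We borrow from~\cite{BDFLLS21,DFLN23} the idea of letting senders guess words that receivers compare, and from~\cite{DFLN23} its use for simulating a queue. The additional task here is to control the size of the components in all executions, including those in which guesses are wrong or receivers stop early.

A \emph{queue machine} $M$ has a deterministic finite control with a halting state, and a queue that initially holds a word $w$ with $|w|\geq2$. In any other state, it makes a step: it dequeues one letter and, depending on this letter and on the state, enqueues one or two letters and changes state. These are the clockwise Turing machines of~\cite{NW09}. They simulate Turing machines by rotating the tape through the queue, so their halting problem is $\Sigma^0_1$-complete. Note that at least $j+1$ letters, counting those of $w$, are enqueued before step $j$.

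Fix a split cycle $c_1,\dots,c_{2m}$ with processes $s_i,r_i$. After a rotation, we may assume that $c_{2m-1}$ and $c_{2m}$ use different buffers. The system $\Sys_M$ is defined as follows.
\begin{itemize}
\item $s_1$ sends $w$ on $c_{2m}$ and then runs the control of $M$, stopping in the halting state. At each step it guesses the dequeued letter and sends it on $c_1$. It then sends on $c_{2m}$ the letters that $M$ would enqueue.
\item For $2\leq i\leq m$, $s_i$ repeats: send any letter on $c_{2i-2}$, then the same letter on $c_{2i-1}$.
\item For $1\leq i\leq m$, $r_i$ repeats: receive any letter on $c_{2i-1}$, then the same letter on $c_{2i}$.
\item The other processes have no transitions.
\end{itemize}
No process both sends and receives, so every MSC of $\Sys_M$ is an exchange. We write $v_{t,j}$ for the $j$th message sent on $c_t$.

\begin{lemma}\label{lem:nonhalt}
If $M$ does not halt, then $\sd(\Sys_M)=\infty$.
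\end{lemma}

\begin{proof}
Let $s_1$ perform $N$ steps with correct guesses. After each step, let $s_2,\dots,s_m$ in turn perform one iteration with the letter just dequeued. For $i<m$, the messages to $r_i$ are sent in the very order in which $r_i$ expects them. The two channels of $r_m$ use different buffers, and the $j$th letter dequeued is the $j$th letter enqueued. So every $r_i$ can then perform $N$ iterations.

For $j\leq N$, process $s_1$ sends $v_{2m,j+1}$ before $v_{1,j}$. The conflict graph therefore contains the cycle
\[ v_{1,j}\to v_{2,j}\to\dots\to v_{2m,j}\to v_{2m,j+1}\to v_{1,j}. \]
Hence $v_{2m,1},\dots,v_{2m,N+1}$ lie in one component, and $N$ is arbitrary. \qed
\end{proof}

\begin{lemma}\label{lem:halt}
If $M$ halts after $H$ steps, then $\sd(\Sys_M)\leq2m(|w|+3H+3)$.
\end{lemma}

\begin{proof}
Consider any execution. We first show that some $r_i$ completes at most $H$ iterations. Otherwise, for all $j\leq H+1$, the messages $v_{1,j},\dots,v_{2m,j}$ exist and carry the same letter. If the first $j-1$ guesses of $s_1$ are correct, then $v_{2m,j}$, which is sent before step $j$, carries the $j$th letter enqueued by $M$. So the $j$th guess is correct too. By induction, $s_1$ reaches the halting state after $H$ steps and never sends $v_{1,H+1}$, a contradiction. Fix such an $i$. Every message $v_{t,j}$ received by $r_i$ has $j\leq H+1$.

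Take the sequence of channels on which $s_1$ sends, and append $c_1c_{2m}$ to it infinitely often. Let $f(j)$ and $g(j)$ be the positions of the $j$th occurrences of $c_1$ and of $c_{2m}$, respectively. Both functions are strictly increasing, and their values at $j$ lie between $j$ and $|w|+3j$. Define
\[
\kappa(v_{t,j})=\begin{cases}(f(j),t)&\text{if }t\leq2i-1,\\ (g(j),t)&\text{if }t\geq2i,\end{cases}
\]
and compare these pairs lexicographically. Along the events of $s_1$, $\kappa$ strictly increases, since its first coordinate is the position of the send. Any process of the cycle other than $s_1$ and $r_i$ handles $v_{t,1},v_{t+1,1},v_{t,2},v_{t+1,2},\dots$ in this order, for some $t\neq2i-1$. The same function $f$ or $g$ is used for $t$ and $t+1$, so $\kappa$ strictly increases along these events as well.

Now take a cycle of the conflict graph and its vertex with the largest $\kappa$. The edge of the cycle that leaves this vertex must come from $r_i$. So the vertex is received by $r_i$, and its first coordinate is at most $|w|+3H+3$. It follows that every $v_{t,j}$ on the cycle has $j\leq|w|+3H+3$. Thus at most $2m(|w|+3H+3)$ messages lie on cycles, and Lemma~\ref{lem:basic} concludes. \qed
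\end{proof}

\section{Computation of the degree}\label{sec:comp}

Theorem~\ref{thm:bound} reduces finiteness of the degree over a tame network to $k$-synchronizability for a single value of $k$. The procedures of~\cite{BEJQ18,DLL20} for a given $k$ concern mailbox and peer-to-peer networks. We give one for all networks, starting as they do from a violation that is caused by its last event.

\begin{lemma}\label{lem:short}
Over any network, if $\Sys$ is not $k$-synchronizable, then it has an execution of length at most $14k^2n|\Sys|$ whose MSC is not $k$-synchronous.
\end{lemma}

\begin{proof}
Let $ea$ be a shortest execution whose MSC is not $k$-synchronous, where $a$ is its last action. Write $\msc(e)=\nu_1\cdots\nu_N$ as the product of its components, which are exchanges of size at most $k$. If $a$ were a send, it would form one more exchange. So $a$ is the receive of a message $u$. The graph $G'=\CG(\msc(ea))$ is obtained from $G=\CG(\msc(e))$ by adding edges that end in $u$. By Lemma~\ref{lem:basic}, the component of $u$ in $G'$ has more than $k$ messages or contains an RS edge. Let $Z$ consist of $k+1$ of its messages in the first case, and of the two ends of that edge in the second. In both cases $|Z|\leq k+1$.

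We claim that whenever $G$ has a path from one message to another, it has one that meets at most $n+1$ factors. A path gives an increasing sequence of indices in which consecutive factors have events on a common process. Conversely, any such sequence gives a path, since the factors are strongly connected. A shortest sequence between two given indices uses no process in two different steps, as one could otherwise jump from the start of the first step to the end of the second. This proves the claim.

Let $v\in Z$. A simple path of $G'$ from $u$ to $v$ lies in $G$, and a simple path from $v$ to $u$ lies in $G$ except possibly for its last edge. So $u$ and $v$ lie on a closed walk of $G'$ that meets at most $2n+1$ factors. Choose such a walk for each $v\in Z$, and call \emph{protected} the factors that these walks meet. Their number $\pi$ satisfies $\pi+1\leq(k+1)(2n+1)+1\leq7kn$.

Fix paths of the processes for $ea$. They determine a global control state before and after each factor. If $|\Sys|$ consecutive factors were unprotected, some non-empty block of them would start and end in the same global state. Erasing its messages from $ea$ would give a shorter execution, by (F2). There $Z$ would still lie within one component, with the same edges between its messages, which contradicts minimality. Hence $N<(\pi+1)|\Sys|$, and the length of $ea$ is at most $2kN+1\leq14k^2n|\Sys|$. \qed
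\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\Net$ be a network. Consider the problem of deciding, given a system $\Sys$ over $\Net$, whether $\Sys$ is $k$-synchronizable for some $k$.
\begin{enumerate}
\item If $\Net$ has no split cycle, the problem is in coNP and $\sd(\Sys)$ is computable. When such a network is part of the input, the problem is in coNEXPTIME and $\sd(\Sys)$ is still computable.
\item If $\Net$ has a split cycle, the problem is $\Sigma^0_1$-complete, and hence undecidable, even for systems in which no process both sends and receives.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:short}, $k$-synchronizability is decidable for a given $k$, uniformly in the network. So the problem is always in $\Sigma^0_1$, and (2) follows from Lemmas~\ref{lem:nonhalt} and~\ref{lem:halt}.

For (1), let $K$ be the bound of Theorem~\ref{thm:bound}. Testing $k=1,\dots,K$ computes the degree. Moreover, the degree is infinite iff some execution of length at most $14K^2n|\Sys|$ has an MSC that is not $K$-synchronous. Such an execution can be guessed, and then checked with Lemma~\ref{lem:basic}, in time polynomial in $K$ and in the size of the input. Finally, $K$ is polynomial in the size of the input when $\Net$ is fixed, and at most exponential in a polynomial of that size otherwise. \qed
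\end{proof}

The answer to the question of~\cite{DLL21} follows.

\begin{theorem}\label{thm:p2p}
Over the complete peer-to-peer network with $n$ processes, the existence of a $k$ such that a given system is $k$-synchronizable is decidable if $n\leq3$ and undecidable if $n\geq4$. For $n=3$ it is coNP-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Example~\ref{ex:tame}, only coNP-hardness remains. Let $\varphi$ be a CNF formula with $\ell\geq1$ variables and $h\geq1$ clauses, and put $N=\ell h$. We build a system with processes $p,q,r$ that works in two phases.

The first phase is a bounded version of the comparison scheme of~\cite{DFLN23}. Each process $s$ guesses a word $w_s\in\{0,1\}^N$ letter by letter, and sends each letter to both other processes. It then receives $N$ letters from each of them, blocking if its test fails.
\begin{itemize}
\item $q$ tests $w_p=w_r$ and $r$ tests $w_p=w_q$, each reading its two channels alternately.
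\item $p$ reads $w_q$ with a lead of $\ell$ letters over $w_r$. It tests that $w_q[i+\ell]=w_r[i]$ for all $i\leq N-\ell$, and that the $j$th block of $\ell$ letters of $w_q$ satisfies the $j$th clause, for all $j\leq h$.
\end{itemize}
The automata have polynomial size. All three can complete this phase in one execution iff $\varphi$ is satisfiable.

In the second phase, $r$ sends $\mathtt{ok}_r$ to $p$. Process $q$ sends $\mathtt{ok}_q$ to $p$, then sends any number of messages $\mathtt x$ to $p$, and finally receives $\mathtt y$. Process $p$ sends $\mathtt y$ to $q$, then receives $\mathtt{ok}_r$, then receives $\mathtt{ok}_q$.

If $\varphi$ is satisfiable, all processes can complete both phases. This creates arbitrarily long cycles $\mathtt{ok}_q\to\mathtt x\to\dots\to\mathtt x\to\mathtt y\to\mathtt{ok}_q$, so the degree is infinite. If $\varphi$ is unsatisfiable, then $\mathtt{ok}_q$ is never received. Every MSC is the product of a first-phase exchange of size at most $6N$ and a second-phase exchange. In the latter, all edges follow the order $\mathtt{ok}_q,\mathtt x,\dots,\mathtt x,\mathtt y,\mathtt{ok}_r$, so its components are single messages. The degree is then at most $6N$. \qed
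\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that split cycles are the only obstacle to deciding whether a system is $k$-synchronizable for some $k$. In particular, the result of~\cite{DLL21} extends to three peer-to-peer processes and fails for four. For mailbox systems whose processes have at least two states, the largest finite degree is quadratic in the number of global control states. We do not know whether the exponent in Theorem~\ref{thm:bound} must grow with the network, nor whether the coNEXPTIME bound of Theorem~\ref{thm:main} is tight. Buffers with several readers also remain to be classified.

\end{document}
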